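# Plane partitions with a pit, one row at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bershtein, Feigin and Merzon gave three formulas for the generating function of plane partitions with a pit and arbitrary asymptotics along the three axes. We give a short, self-contained proof of all three. It rests on a recursion that removes one infinite row. The recursion comes from a single exchange of path segments, and iterating it produces the formulas.

## 1. Introduction

### 1.1. The theorem

Fix integers $n,m\ge0$ and partitions $\lambda,\mu,\nu$ with $\ell(\nu)\le n$, $\ell(\mu)\le m$ and $\lambda_{n+1}\le m$. Consider arrays $\pi=(\pi_{ij})_{i,j\ge1}$ with entries in $\mathbb Z_{\ge0}\cup\{\infty\}$, weakly decreasing along rows and columns, such that
$$
\pi_{n+1,m+1}=0,\qquad \lim_{j\to\infty}\pi_{ij}=\nu_i,\qquad \lim_{i\to\infty}\pi_{ij}=\mu_j,\qquad \pi_{ij}=\infty\iff(i,j)\in\lambda .
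$$
The first condition is the *pit*. Call a cell $(i,j)\notin\lambda$ *active* if $i\le n$ or $j\le m$. All other entries are forced. Put $d(i,j)=(i-n)-(j-m)$ and, as in [BFM], define
$$
|\pi|=\sum_{\text{active},\ d(i,j)\le0}(\pi_{ij}-\nu_i)+\sum_{\text{active},\ d(i,j)>0}(\pi_{ij}-\mu_j),
\qquad \chi=\chi^{n,m}_{\mu,\nu,\lambda}(q)=\sum_\pi q^{|\pi|}.
$$
The summands of $|\pi|$ form $n+m$ ordinary partitions, one for each of the first $n$ rows and $m$ columns. These determine $\pi$, so $\chi$ is a well-defined power series.

Write $\lambda'$ for the transpose of $\lambda$, and set
$$
N_i=\nu_i+n-i\quad(i\le n),\qquad M_j=\mu_j+m-j\quad(j\le m),
$$
$$
P_i=\lambda_i-i+n-m,\qquad Q_j=\lambda'_j-j+m-n,\qquad s_i=-P_i-1\qquad(i,j\ge1).
$$
We encode $\lambda$ by the set $S=\{s_1<s_2<\cdots\}$. Define $r$ by letting $n-r$ be the number of negative elements of $S$. Then $r\ge0$, because $s_{n+1}=m-\lambda_{n+1}\ge0$. This is the number $r$ of [BFM], because $s_{n-t}<0$ means $\lambda_{n-t}\ge m-t$.

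The complement of $S$ in $\mathbb Z$ is $\{Q_1>Q_2>\cdots\}$, and exactly $m-r$ of the $Q_j$ are nonnegative. To see this standard fact, note that $s_i-Q_j=(i-\lambda'_j)+(j-\lambda_i)-1$ is negative if $(i,j)\in\lambda$ and positive otherwise. So for large $K$ the $2K$ numbers $s_1,\dots,s_K,Q_1,\dots,Q_K$ are distinct and fill the interval $[m-n-K,\,m-n+K-1]$. Counting its nonnegative elements gives the second claim.

Let $P=(P_1,\dots,P_{n-r})$, $Q=(Q_1,\dots,Q_{m-r})$ and $(q)_\infty=\prod_{k\ge1}(1-q^k)$. Put
$$
\Delta=\sum_{i=1}^{n-r}N_i(P_i+1)+\sum_{j=1}^{m-r}M_jQ_j,\qquad
w_c=(-1)^cq^{\binom{c+1}2},\qquad
a_N(z_1,\dots,z_n)=\det\bigl(z_i^{N_j}\bigr),
$$
and define $a_M$ likewise. For a list $A$, the symbol $q^A$ means $(q^{A_1},q^{A_2},\dots)$.

**Theorem** ([BFM, Theorems 1–3]). *We have*
$$
\chi=\frac{(-1)^{r(m+n)}q^{\Delta}}{(q)_\infty^{m+n}}\sum_{A_1>\dots>A_r\ge0}w_{A_1}\cdots w_{A_r}\;a_N(q^A,q^{-P-1})\,a_M(q^{-A},q^{-Q}),\tag{1}
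$$
$$
\chi=\frac{(-1)^{mn-r}q^{\Delta}}{(q)_\infty^{m+n}}\det\begin{pmatrix}\Bigl(\sum_{c\ge0}w_c\,q^{c(N_j-M_i)}\Bigr)_{m\times n}&\bigl(q^{-M_iQ_j}\bigr)_{m\times(m-r)}\\[4pt] \bigl(q^{-(P_i+1)N_j}\bigr)_{(n-r)\times n}&0\end{pmatrix},\tag{2}
$$
$$
\chi=\frac{(-1)^{r(m+n)}}{(q)_\infty^{m+n}}\sum_{\sigma,\tau,A}\operatorname{sgn}(\sigma)\operatorname{sgn}(\tau)\,(-1)^{A_1+\dots+A_r}\,q^{\Delta^{\sigma,\tau,A}}.\tag{3}
$$
*In (3) the sum is over $\sigma\in\mathfrak S_n$, $\tau\in\mathfrak S_m$ and elements $A_1>\dots>A_r\ge0$ of $S$, and*
$$
\Delta^{\sigma,\tau,A}=\sum_{i=1}^rA_i\Bigl(\tfrac{A_i+1}2+N_{\sigma(i)}-M_{\tau(i)}\Bigr)-\sum_{i=1}^{n-r}(P_i+1)(N_{\sigma(r+i)}-N_i)-\sum_{j=1}^{m-r}Q_j(M_{\tau(r+j)}-M_j).
$$

### 1.2. Previous proofs

The case $m=0$ was known earlier; see for example [FFJMM]. The case $n=m=1$, $\lambda=\varnothing$ is the enumeration of V-partitions; see [St, §2.5] for $\mu=\nu$ and [FJMM] in general. Mutafyan and Feigin [MF1, MF2] treated $\lambda=\mu=\varnothing$, proving in particular a conjecture of [FJMM]. The series has since appeared in work on vertex algebras [GR, AFN].

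The only proofs of the general theorem known to me are the two in [BFM]. The longer one uses Brion's theorem, a vanishing theorem of Makhlin, and a comparison of the possible orderings of the $\nu_i$ and $\mu_j$. The shorter one has four steps.

1. It cuts the array into $r$ hooks, $n-r$ rows and $m-r$ columns. These become three kinds of paths in a graph whose two halves have opposite vertical orientations.
2. It applies the Lindström–Gessel–Viennot lemma.
3. It evaluates the hook entries by quoting the enumeration of V-partitions, and obtains (2). That enumeration is itself a case of the theorem and needs a separate sieve argument.
4. It derives (1) and (3) by the Cauchy–Binet formula.

### 1.3. What is new

The new ingredient is the recursion (6) below. It expresses the series with parameters $(n,m)$ through those with parameters $(n-1,m)$, and formula (1) is its iterate.

The proof uses no hook decomposition, no Lindström–Gessel–Viennot lemma and no previously known case of the theorem. One telescoping sum replaces the two separate cancellation arguments in steps 2 and 3. The only enumeration used is Euler's formula $\sum_\beta q^{|\beta|}=1/(q)_\infty$ for ordinary partitions.

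The devices in the proof are classical. Drawing rows as paths and exchanging segments at a meeting point are familiar from [L, GV]. For finitely many paths, the analogue of (6) is the expansion of a Jacobi–Trudi determinant along one column; Fulmek [F] proves such expansions bijectively. Our observation is that the exchange applies directly to the infinite family of *all* rows, and that what remains after removing one path is again a plane partition with a pit.

## 2. Rows as paths

A *path* is a two-sided infinite lattice path in $\mathbb Z^2$, with unit steps south and west, that initially comes down a vertical line $x=s$. We say that it *starts at* $s$.

Encode row $i$ of $\pi$ by the path $p_i$ that starts at $s_i=d(i,\lambda_i+1)$ and has one west step
$$
(d,y)\to(d-1,y),\qquad d=d(i,j),\quad y=\pi_{ij}+n-i,
$$
for each active cell $(i,j)$ of the row. The pit and the limits become the following end conditions.

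> **(E)** For $i\le n$, the path $p_i$ eventually runs west along $y=N_i$. For $i>n$, it eventually runs south along $x=i-n-1$. For all large $i$, it is the path that encodes the row $(\mu_1,\dots,\mu_m)$.

Active cells $(i,j)$ and $(i+1,j)$ give the step on which $p_i$ leaves the line $x=d(i,j)$ and the step on which $p_{i+1}$ reaches it. The inequality $\pi_{ij}\ge\pi_{i+1,j}$ says that the second step is strictly lower than the first. So the column inequalities say that each $p_{i+1}$ stays strictly on the south-east side of $p_i$, which is the side where it starts. Nonnegativity of the entries follows from monotonicity and the limits. Hence *the arrays $\pi$ correspond bijectively to families of pairwise disjoint paths $p_1,p_2,\dots$ that start at $s_1,s_2,\dots$ and satisfy* (E).

Give the step $(d,y)\to(d-1,y)$ the weight $y+\max(d,0)$. For a collection of paths, let $W_d$ be the total weight of its west steps leaving the line $x=d$, counted with multiplicity. Define the *weight* of the collection as
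$$
\sum_{d\le0}\bigl(W_d-N_1-\dots-N_n\bigr)+\sum_{d>0}\bigl(W_d-M_1-\dots-M_m\bigr).\tag{4}
$$
Under (E), only finitely many terms are nonzero. The weight depends only on the multiset of steps, and it makes sense for intersecting paths too.

For the family that encodes $\pi$, we have
$$
\text{weight}=|\pi|-\Delta.\tag{5}
$$
Indeed, the active cells with $d\le0$ lie in rows $i\le n$, and their steps have weight $(\pi_{ij}-\nu_i)+N_i$. Row $i$ has an active cell on diagonal $d$ exactly when $d\le s_i$. So (4) subtracts $N_i$ without a matching cell exactly $\max(P_i+1,0)$ times.

Similarly, the active cells with $d>0$ lie in columns $j\le m$, and their steps have weight $(\pi_{ij}-\mu_j)+M_j$. Column $j$ has an active cell on diagonal $d$ exactly when $d>Q_j$. So $M_j$ is unmatched exactly $\max(Q_j,0)$ times. This proves (5).

## 3. Removing a row

Keep $m$ and $\mu$ fixed. Let
$$
Z_{N_1,\dots,N_n}(S)=q^{-\Delta}\chi
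$$
be the generating function of the disjoint families by weight. We also allow $\lambda_{n+1}>m$, that is, $s_{n+1}<0$. Then there are no arrays and no families, and we set $Z=0$.

Let $T(s)=1+2+\dots+s$, with $T(s)=0$ for $s\le0$.

**Lemma.** *For $n\ge1$,*
$$
Z_{N_1,\dots,N_n}(S)=\frac1{(q)_\infty}\sum_{k\ge1}(-1)^{k-1}q^{\,s_kN_1+T(s_k)}\;Z_{N_2,\dots,N_n}(S\setminus\{s_k\}).\tag{6}
$$

The $k$-th series on the right belongs to the problem in which $n,\nu,\lambda$ are replaced by
$$
n-1,\qquad(\nu_2,\dots,\nu_n),\qquad(\lambda_1+1,\dots,\lambda_{k-1}+1,\lambda_{k+1},\lambda_{k+2},\dots).
$$

The sum (6) and its iterates converge in $\mathbb Z((q))$. Indeed, each $Z$ has no terms of degree below its own $-\Delta$. Elements deleted from $S$ join the $Q_j$, so $\Delta$ grows at most linearly in them, whereas $T$ grows quadratically.

**Proof.** Number the paths of the smaller problem $p_2,p_3,\dots$. The encoding involves $i$ and $n$ only through $i-n$, so these paths have the same end conditions (E) as $p_2,p_3,\dots$ in the original problem.

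Let $\mathcal C_k$ be the set of configurations $(b;p_2,p_3,\dots)$ such that

- the $p_i$ are pairwise disjoint, satisfy (E), and start at the elements of $S\setminus\{s_k\}$ in increasing order;
- $b$ is any path that starts at $s_k$ and eventually runs west along $y=N_1$.

The path $b$ may meet the others. Its west steps have heights $N_1+\beta_1,N_1+\beta_2,\dots$, where $\beta$ is an arbitrary partition. Together with the terms $-N_1$, they contribute $|\beta|+s_kN_1+T(s_k)$ to (4). The generating function of $\mathcal C_k$ is therefore
$$
G_k=\frac{q^{\,s_kN_1+T(s_k)}}{(q)_\infty}\,Z_{N_2,\dots,N_n}(S\setminus\{s_k\}).
$$

In $\mathcal C_k$, the path $b$ starts between $p_k$ and $p_{k+1}$, or west of $p_2$ if $k=1$. Follow $b$ from its start. Exactly one of three things happens: it meets no other path, it first meets $p_k$ (possible only for $k\ge2$), or it first meets $p_{k+1}$.

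*Suppose $b$ meets no other path.* It ends on the north-west side of $p_2$, because $p_2$ ends either along $y=N_2<N_1$ or running south. So $b$ also starts on that side, and $k=1$. With $p_1=b$, these configurations are exactly the families counted by $Z_{N_1,\dots,N_n}(S)$.

*Suppose $b$ first meets $p_{k+1}$, at the point $v$.* Exchange the parts of $b$ and $p_{k+1}$ that precede $v$. Now $b$ starts at $s_{k+1}$ and $p_{k+1}$ starts at $s_k$. Neither exchanged part touches any other path before $v$. Hence the new $p_i$ are pairwise disjoint, and the new $b$ still first meets $p_{k+1}$, at $v$. The end conditions and the multiset of steps are unchanged, and repeating the exchange undoes it.

We have thus matched, preserving weight, the configurations of $\mathcal C_k$ and of $\mathcal C_{k+1}$ in which $b$ first meets $p_{k+1}$. Let $H_k$ be their common generating function. Then
$$
G_1=Z_{N_1,\dots,N_n}(S)+H_1,\qquad G_k=H_{k-1}+H_k\quad(k\ge2).
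$$
Coefficientwise, $0\le H_k\le G_k$ and $G_k\to0$. So $G_1-G_2+G_3-\cdots$ telescopes to $Z_{N_1,\dots,N_n}(S)$. $\square$

## 4. Proof of the theorem

**Iteration.** Apply the lemma $n$ times. This removes distinct elements $t_1,\dots,t_n$ from $S$ in turn. Removing $t_i$ contributes $q^{t_iN_i+T(t_i)}/(q)_\infty$, and a factor $-1$ for each smaller element still present.

For a fixed set $X=\{t_1,\dots,t_n\}$, the total sign is the sign of the ordering times $(-1)^{e(X)}$, where
$$
e(X)=\#\{(t,s)\in X\times(S\setminus X):s<t\}.
$$
Summing over the orderings gives
$$
Z_{N_1,\dots,N_n}(S)=\frac1{(q)_\infty^n}\sum_{X\subset S,\ |X|=n}(-1)^{e(X)}\,q^{\sum_{t\in X}T(t)}\,a_N(q^X)\,Z_\varnothing(S\setminus X),\tag{7}
$$
with $X$ listed in increasing order.

The last factor belongs to a problem with $n=0$, so it vanishes if $S\setminus X$ has a negative element. Otherwise $S\setminus X=\mathbb Z_{\ge0}\setminus Y$, where $Y=(Y_1>\dots>Y_m)$ is the list $Q$ of that problem.

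**The last factor.** If $m=0$, then $S$ has exactly $n$ negative elements. Only $X=\{s_1,\dots,s_n\}$ survives in (7), and its last factor is $1$, counting the zero array. Hence
$$
\chi^{n,0}_{\varnothing,\nu,\lambda}=\frac{q^{\sum N_i(P_i+1)}a_N(q^{-P-1})}{(q)_\infty^n}=\frac{q^{\sum N_iP_i}a_N(q^{-P})}{(q)_\infty^n}.
$$
Transposing arrays interchanges the cases $m=0$ and $n=0$, and interchanges $(N,P)$ with $(M,Q)$. It preserves $|\pi|$, since all active cells have $d<0$ in the first case and $d>0$ in the second. For $n=0$ we have $\Delta=\sum M_jQ_j$. So for every $m$,
$$
Z_\varnothing(\mathbb Z_{\ge0}\setminus Y)=\frac{a_M(q^{-Y})}{(q)_\infty^m}.\tag{8}
$$

**Formulas (1) and (3).** Substitute (8) into (7). A surviving set $X$ consists of $-P_1-1,\dots,-P_{n-r}-1$ and elements $A_1>\dots>A_r\ge0$ of $S$. Then $Y=A\cup Q$ and $\sum_{t\in X}T(t)=\sum_i\binom{A_i+1}2$.

To find the sign, let $g$ be the number of pairs $(i,j)$ with $0\le Q_j<A_i$.

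- Counting the nonnegative integers below each $A_i$ that are not in $Y$ gives $e(X)=\sum A_i-\binom r2-g$.
- Reordering $X$ as $(A,-P-1)$ takes $\binom r2+r(n-r)$ adjacent transpositions.
- Reordering $Y$ as $(A,Q)$ takes $r(m-r)-g$ adjacent transpositions.

The sum of these three numbers is congruent to $\sum A_i+r(m+n)$ modulo $2$. We obtain (1) with the $A_i$ restricted to $S$, and expanding $a_N$ and $a_M$ gives (3).

The restriction can be dropped. A nonnegative $A_i\notin S$ is an entry of $Q$, and then $a_M(q^{-A},q^{-Q})=0$. This proves (1).

**Formula (2).** This is a rewriting of (1), as observed in [BFM, §3.4]. We include a direct verification. Let $D$ be the determinant in (2). Truncate its sums to $c\le K$ and regard the $w_c$ as indeterminates.

Each $w_c$ multiplies a matrix of rank at most one, so $D$ has degree at most one in $w_c$. Every nonzero term in the permutation expansion of $D$ uses exactly $r$ entries of the upper left block, so $D$ is homogeneous of degree $r$. Therefore
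$$
D=\sum_{K\ge A_1>\dots>A_r\ge0}w_{A_1}\cdots w_{A_r}D_A,
$$
where $D_A$ is the value of $D$ when $w_{A_1}=\dots=w_{A_r}=1$ and the other $w_c$ are $0$.

For a list $B$, put $U_B=(q^{-M_iB_k})_{i,k}$ and $V_B=(q^{B_kN_j})_{k,j}$. The matrix of $D_A$ is a product of two square matrices:
$$
\begin{pmatrix}U_AV_A&U_Q\\V_{-P-1}&0\end{pmatrix}
=\begin{pmatrix}U_A&U_Q&0\\0&0&I_{n-r}\end{pmatrix}
\begin{pmatrix}V_A&0\\0&I_{m-r}\\V_{-P-1}&0\end{pmatrix}.
$$
Thus
$$
D_A=(-1)^{(m-r)(n-r)}\,a_M(q^{-A},q^{-Q})\,a_N(q^A,q^{-P-1}).
$$
Restore the values of the $w_c$ and let $K\to\infty$. Since $mn-r+(m-r)(n-r)\equiv r(m+n)\pmod 2$, the right sides of (1) and (2) agree. This completes the proof of the theorem. $\square$

**Example.** For $n=m=1$ and $\lambda=\varnothing$ we have $S=\mathbb Z_{\ge0}$ and $\Delta=0$. One application of (6), followed by (8), gives
$$
\chi=\frac1{(q)_\infty^2}\sum_{c\ge0}(-1)^cq^{\binom{c+1}2+c(\nu_1-\mu_1)}.
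$$
This is the enumeration of V-partitions that the lattice path proof in [BFM] takes as an input.
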